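# Light-induced Ohmic conduction in a disordered wire: average conductance, Gaussian statistics, and time-reversal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that light can change the conductance distribution of a disordered wire from log-normal to normal. In this paper we give an analytical theory of this change for weak disorder and low frequency. We derive a scaling equation for the Floquet reflection matrix and analyze it with rigorous error bounds. Under strong driving the conductance is Gaussian, and its average is the Ohmic value $1/(1+L/\ell)$, where $\ell$ is the mean free path. This holds up to lengths at which the undriven conductance is exponentially small. The variance and the weak-localization correction are obtained explicitly for general waveforms. The correction is negative for time-reversal symmetric drives and absent otherwise, and we find the crossover between the two cases. In long wires both effects grow as $\ln(L/\ell)$, as in a two-dimensional conductor.

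## I. Introduction

Interference localizes the states of a one-dimensional disordered wire, and the conductance of a long sample is exponentially small and log-normally distributed [1,2]. A periodic drive changes this picture, because an electron that exchanges photons with the field gains access to additional Floquet channels.

Martinez and Molina [3] found that slow driving increases the localization length. Gopar and Molina [4] obtained the conductance distribution at high frequency, and fitted low-frequency data for short wires to a two-channel Dorokhov–Mello–Pereyra–Kumar (DMPK) equation. Kitagawa, Oka and Demler [5] then simulated long wires. They observed a crossover from a log-normal to a normal distribution, a strong suppression of fluctuations, and a dependence of the average on the time-reversal symmetry of the waveform. They attributed the crossover to an effective increase of dimension.

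Later work has concentrated on localization and spreading in infinite driven chains [6,7]. For the conductance statistics with many Floquet channels, Molina and Gopar [8] conjectured a multichannel description and noted that it was beyond available calculations. We know of no derivation of the distribution in this regime.

In this paper we obtain it, with no fitted parameter and no isotropy assumption. We prove a central limit theorem for the conductance, compute its variance and the interference correction to its average, and show that these do not follow the DMPK equation with any effective channel number.

Several of the physical ideas are older. Suppression of weak localization by an ac field goes back to Ref. [9]. The role of waveform symmetry, and the analogy between driving and extra dimensions, were developed for quantum dots in Refs. [10,11]. Our conductance is analogous to the total transmission of a static multichannel medium, whose fluctuations were studied in Refs. [12,13]. The weak-disorder limit we use parallels that of static strips [14]. Splitting a matrix flow into a martingale and a stable linear drift is familiar from random band matrices [15].

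Section II defines the system and states the results. Section III derives the scaling equation and establishes its self-averaging properties. Section IV proves the results, using oscillatory integrals estimated in the Appendix.

## II. Summary of results

### A. Static disordered systems

We measure $G$ in units of $e^2/h$, denote disorder averages by $\langle\cdot\rangle$, and put
$$s=L/\ell,\qquad p=1/(1+s).$$
The number $p$ is the transmission given by Ohm's law. A static single-channel wire falls far below it. For $s\gg1$, $-\ln G$ is Gaussian with mean $s$ and variance $2s$, and $\langle G\rangle\propto s^{-3/2}e^{-s/4}$ [2].

Now take a time-reversal symmetric wire with $N$ channels and $1\ll s\ll N$, and let $T$ be the total transmission from one incoming channel. DMPK theory gives [12,16]
$$\frac{\langle T\rangle-p}{p}\simeq-\frac{s}{3N},\qquad \frac{\operatorname{Var}T}{p^2}\simeq\frac{2s}{3N}.\tag{1}$$

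### B. Systems

We consider the Hamiltonian of Ref. [5],
$$H(t)=-J\sum_x\left(e^{iA(t)}c^\dagger_{x+1}c_x+\text{h.c.}\right)+\sum_xW_xc^\dagger_xc_x ,\tag{2}$$
with independent $W_x$ uniform in $[-W/2,W/2]$. Disorder and light act on $L$ sites, which are attached to clean undriven leads with the same hopping. The conductance $G$ is the probability that an electron incident from the left at the Fermi energy $E$ is transmitted, with any number of absorbed photons. If $v$ is the Fermi velocity, then $\ell=12v^2/W^2$.

We write the drive as
$$A(t)=\frac{z\Omega}{2v}\,\vartheta'(\zeta),\qquad \zeta=\Omega t,$$
where $\vartheta$ is a real trigonometric polynomial of minimal period $2\pi$. The electric field is proportional to $\vartheta''$. For $A=\mathcal A\sin\Omega t$ we have $\vartheta=-\cos\zeta$ and $z=2v\mathcal A/\Omega$, so a weak field of low frequency can have large $z$. With an overline for the average over $\zeta$, define
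$$u_d=\overline{e^{iz\vartheta+id\zeta}},\qquad \phi_d=\overline{e^{-iz\vartheta/2+id\zeta}},\qquad \sigma_d=|u_d|^2,\qquad f_d=|\phi_d|^2 .$$
Here $\sigma_d$ is the probability of exchanging $d$ photons in one backscattering event, and $f_d$ is the distribution over channels of the incoming electron.

We let $W\to0$ at fixed $s$, and then $\Omega/J\to0$ at fixed $z$. The reflection matrix then obeys the Itô equation
$$dR=-R\,ds+dB-R\,dB^\dagger R,\qquad R(0)=0,\qquad B_{mn}=u_{m-n}\beta_{mn}.\tag{3}$$
The $\beta_{mn}=\beta_{nm}$ are otherwise independent complex Brownian motions, with $|d\beta|^2=ds$ and $d\beta^2=0$. The conductance is
$$G=\phi^\dagger P\phi,\qquad P=1-R^\dagger R .\tag{4}$$
As a cutoff we keep $M$ channels, labelled modulo $M$, and take period averages over $M$ equally spaced times. All our bounds are uniform in $M$.

The passage from Eq. (2) to Eq. (3), given in Sec. III A, is the weak-scattering derivation customary in the scaling theory of wires. We do not claim it as a mathematical limit theorem. The theorems below are statements about Eqs. (3) and (4), and are proved in full.

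### C. Main results

The errors are controlled by
$$\kappa=\max_d\max(\sigma_d,f_d),\qquad \nu=\max\Big(\sum_d\sigma_d^2,\ \sum_df_d^2\Big),\qquad \epsilon=\kappa\sqrt\nu .$$
Note that $\kappa^2\le\nu\le\kappa$. The drive enters the answers through
$$\hat\sigma(q)=\sum_d\sigma_de^{idq},\qquad \hat f(q)=\sum_df_de^{idq},\qquad c(q)=\sum_du_du_{-d}^*e^{idq}.$$
The function $c$ is real. We write $\int_q$ for the average over the $M$ values $q=2\pi j/M$.

For $0\le\lambda\le1$ and $\gamma=\sqrt{1-\lambda^2}$, define
$$\alpha=\frac1{1+\gamma\coth\gamma s},\qquad I(\lambda,s)=\frac{\lambda^2}{\gamma^2}\big[s-(1+s)\alpha\big],\qquad K(\lambda,s)=\partial_sI ,\tag{5}$$
by continuity at $\lambda=1$.

Part (a) of Theorems 1 and 2 holds for all $M$, $z$, $s$ and waveforms, with absolute constants. In part (b) we assume that the field $\vartheta''$ has only simple zeros, and let $M\to\infty$ and then $z\to\infty$. These estimates are uniform for $s\le z^\delta$, with some $\delta>0$ that depends on the waveform. In this limit $\epsilon=O(z^{-7/6}\sqrt{\ln z})$, which is much smaller than the terms of order $1/z$ that we compute.

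#### 1. Average conductance

**Theorem 1.** (a) The average conductance is
$$\langle G\rangle=p-p^2\int_qc\,I(|c|,s)+O\big((1+s)^4\epsilon\big).\tag{6}$$

(b) At large amplitude,
$$\langle G\rangle=p-p^2\left[\frac{\Lambda(s)}z+O(z^{-1-\delta})\right].\tag{7}$$
If $\vartheta$ is not symmetric about any instant, then $\Lambda=0$.

Suppose instead that $\vartheta=\vartheta_0+(\eta/z)\vartheta_1+O(z^{-2})$ has fixed degree, with $\eta$ fixed, $\vartheta_0$ even and satisfying our assumptions, and $\vartheta_1$ odd. Then $\Lambda=\Lambda_\eta$, where
$$\Lambda_\eta(s)=\int_{-\infty}^\infty\frac{dy}{2\pi}\,\chi_\eta(y)\,I(|\chi_\eta(y)|,s),\qquad \chi_\eta(y)=\overline{e^{i(y\vartheta_0'+2\eta\vartheta_1)}} .\tag{8}$$
Moreover $|\Lambda_\eta|\le\Lambda_0$, and $\Lambda_0>0$ for $s>0$.

Light therefore raises the average from an exponentially small value to the Ohmic one. A time-reversal symmetric drive corresponds to $\eta=0$, after a shift of the time origin, and leaves a negative correction of order $1/z$.

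#### 2. Full conductance distribution

**Theorem 2.** (a) Let
$$\mathcal V=p^2\int_q|\hat f|^2K(|\hat\sigma|,s).$$
Then $\operatorname{Var}G=\mathcal V+O((1+s)^4\epsilon)$. On an extension of the probability space there is a Gaussian variable $G_*$, with mean $p$ and variance $\mathcal V$, such that
$$\langle(G-G_*)^2\rangle=O\big((1+s)^4\epsilon\big).\tag{9}$$

(b) At large amplitude, with $\chi(y)=\overline{e^{iy\vartheta'}}$,
$$\operatorname{Var}G=p^2\left[\frac{V(s)}z+O(z^{-1-\delta})\right],\qquad V(s)=\int_{-\infty}^\infty\frac{dy}{2\pi}|\chi(y/2)|^2K(|\chi(y)|,s).\tag{10}$$
For any fixed $s_0>0$ and $s_0\le s\le z^\delta$, the variable $(G-p)/\sqrt{\operatorname{Var}G}$ converges in law to a standard normal variable.

At $z=0$, Eq. (3) is the static single-channel equation. The same equation thus gives log-normal statistics in the dark and normal statistics under strong light. For a sinusoidal drive, $\chi$ and $\chi_0$ both equal the Bessel function $\mathcal J_0$.

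#### 3. Dimensional increase

**Theorem 3.** Under the assumptions of part (b), let $\varsigma^2=\overline{\vartheta'^2}$. As $s\to\infty$,
$$V(s)=\frac{\ln s}{\pi\varsigma}+O(1),\qquad \Lambda_0(s)=\frac{s\ln s}{\pi\varsigma}+O(s).$$

Let $N_F=\varsigma z$ be the root-mean-square number of photons exchanged per collision. For a sinusoidal drive it is $\sqrt2\,v\mathcal A/\Omega$. For a symmetric drive and $1\ll s\le z^\delta$, the three theorems give
$$\frac{\langle G\rangle-p}{p}\simeq-\frac{\ln s}{\pi N_F},\qquad \frac{\operatorname{Var}G}{p^2}\simeq\frac{\ln s}{\pi N_F}.\tag{11}$$
The first expression is the weak-localization correction of a two-dimensional film with sheet conductance $N_Fe^2/h$ [17]. The two quantities in Eq. (11) are equal in magnitude, whereas those in Eq. (1) differ by a factor of two. No channel number $N$, even one depending on $s$, reproduces both.

## III. Floquet scaling method

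### A. The scaling equation

The clean driven chain has the exact solutions $\exp[ikx-i\int^t\mathcal E(k-A)\,dt']$, where $\mathcal E(k)=-2J\cos k$. Channel $m$ consists of the two solutions with quasi-energy $E+m\Omega$. Their wave numbers are $\pm k_m$, up to a common shift that cancels in momentum transfers.

As functions of $E$, the $k_m$ have distinct branch points, so no nontrivial linear relation among them holds identically. For generic $E$ the momentum transfers $k_m+k_n$ of different unordered pairs $\{m,n\}$ are therefore nonresonant.

For $\Omega\ll J$ at fixed $z$, all relevant channels have velocity $\pm v$, and their wave functions are
$$\psi_m^\pm=\exp\big[\pm ik_mx-i(E+m\Omega)t\pm iz\vartheta(\Omega t)/2\big].$$
The contacts do not reflect in this limit. Matching at $x=0$ writes the incoming wave $e^{-iEt}$ as $\sum_m\phi_m\psi^+_m$.

Averaging the matrix element over a period, we find that site $x$ scatters $\psi_n^+$ into $\psi_m^-$ with amplitude
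$$-i\,(W_x/v)\,e^{i(k_m+k_n)x}\,u_{m-n}.$$
The factors $e^{\pm iz\vartheta/2}$ cancel in forward scattering, which is therefore diagonal and the same in all channels. It only gives $R$ an overall phase. So do the real second-order shifts, including those due to closed channels, once their oscillating parts are averaged.

The sum $-i\sum_x(W_x/v)e^{i(k_m+k_n)x}$ over a length $\ell\,\Delta s$ has variance $\Delta s$. The covariance of two different pairs is $W^2$ times a bounded oscillating sum. As $W\to0$ these sums become the Brownian motions $\beta_{mn}$.

We build the wire from right to left. The blocks $\mathcal M_\pm$ of the transfer matrix, which give the amplitudes of right and left movers, obey the Stratonovich equations
$$d\mathcal M_+=dB^\dagger\circ\mathcal M_-,\qquad d\mathcal M_-=dB\circ\mathcal M_+,\qquad \mathcal M_+(0)=1,\quad\mathcal M_-(0)=0 .$$
They conserve the flux $\mathcal M_+^\dagger\mathcal M_+-\mathcal M_-^\dagger\mathcal M_-=1$. Hence $R=\mathcal M_-\mathcal M_+^{-1}$ exists for all $s$ and is a contraction, and $P=t^\dagger t$ with $t=\mathcal M_+^{-1}$. Converting the equation for $R$ to Itô form, with $dB\,dB^\dagger=dB^\dagger dB=ds$, gives Eq. (3).

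### B. Self-averaging

From here on we use only Eqs. (3) and (4). The Itô rules are $dB\,X\,dB=0$ and $dB\,X\,dB^\dagger=\Phi(X)\,ds$, where
$$\Phi(X)_{mn}=\delta_{mn}\sum_k\sigma_{m-k}X_{kk}+(1-\delta_{mn})\,u_{m-n}u^*_{n-m}X_{nm}.\tag{12}$$
Since $\Phi(1)=1$, they give
$$dP=-(P\,dB^\dagger R+R^\dagger dB\,P)+\big[-P+R^\dagger\Phi(P)R\big]ds .\tag{13}$$
If $\Phi$ replaced $P$ by its average, the averaged equation would close as $\partial_sp=-p^2$, which is Ohm's law. We now control the error of this replacement.

Call a random matrix *covariant* if a cyclic shift of the noise indices conjugates it by the same shift. All random matrices below are covariant. Put
$$\tau(X)=M^{-1}\langle\operatorname{tr}X\rangle,\qquad \|X\|_2^2=\tau(X^\dagger X).$$
Covariance gives $\langle|X_{kk}|^2\rangle\le\|X\|_2^2$. Because $e^{-iz\vartheta/2}$ is a pure phase, $\phi$ is a column of a unitary circulant matrix. Therefore
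$$\langle\phi^\dagger X\phi\rangle=\tau(X),\qquad \langle|X\phi|^2\rangle=\|X\|_2^2 .\tag{14}$$

Call $X(s)$ *negligible of order $j$* if $X=\mathcal N+Y$, with $\mathcal N$ and $Y$ covariant and
$$\langle|\operatorname{tr}T\mathcal N|^2\rangle\le C\kappa\operatorname{tr}T^\dagger T\ \text{ for every deterministic }T,\qquad \|Y\|_2\le C\kappa(1+s)^j .\tag{15}$$
Throughout Secs. III and IV A–B, $C$ denotes an absolute constant.

An *averaging map* $\Psi$ is any map of the form (12) with the two families of coefficients replaced by $b_d$ and $b'_d$, where $|b_d|,|b'_d|\le\kappa$ and $\sum_d|b_d|\le1$.

Let $X$ be negligible of order $j$, with $\|X\|\le2$, and let $e$ be a deterministic unit vector. Then
$$|\tau(X)|\le C\kappa(1+s)^j,\qquad \langle|e^\dagger X\phi|^2\rangle\le C\kappa(1+s)^{2j},\qquad \|\Psi(X)\|_2\le C\kappa+\|Y\|_2 .\tag{16}$$
For the first bound take $T=1/M$ and use $\kappa\ge1/M$. For the second take $T=\phi e^\dagger$ and use Eq. (14). For the third, the diagonal part of $\Psi(\mathcal N)$ is bounded by taking $T$ diagonal with $\operatorname{tr}T^\dagger T=\sum|b_d|^2\le\kappa$. The diagonal part of $\Psi(Y)$ has norm at most $\|Y\|_2$, and the off-diagonal part of $\Psi(X)$ has norm at most $\kappa\|X\|_2$.

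**Lemma.** Suppose that $X(0)=0$, $\|X\|\le2$ and
$$dX=d\mathcal N_0+\big[-b(s)X+U_1\Psi(X)U_2+F\big]ds .\tag{17}$$
Here $b\ge1$ is deterministic, $U_1$ and $U_2$ are contractions, and $F$ is negligible of order $j$. The noise $d\mathcal N_0$ is a sum of at most four terms $U\,dB\,U'$ or $U\,dB^\dagger U'$, with adapted contractions $U,U'$ and with the modulus squared of each coefficient in $B$ at most $\kappa$. Then $X$ is negligible of order $j+1$.

*Proof.* Write $F=\mathcal N_F+Y_F$ and $\omega(s')=\exp(-\int_{s'}^sb)\le e^{-(s-s')}$. Variation of constants gives $X=\mathcal N+Y$, with
$$\mathcal N=\int_0^s\omega\,(d\mathcal N_0+\mathcal N_F\,ds'),\qquad Y=\int_0^s\omega\,\big(U_1\Psi(X)U_2+Y_F\big)\,ds' .$$
Each $\beta_{mn}$ occurs in at most two entries of $B$, so $|\operatorname{tr}(T\,dB)|^2\le2\kappa\operatorname{tr}(T^\dagger T)\,ds$. The Itô isometry and Minkowski's inequality then give the first bound in Eq. (15).

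The last bound in Eq. (16) uses only this property of $\mathcal N$. It follows that
$$\|Y(s)\|_2\le h(s):=\int_0^se^{-(s-s')}\big[\|Y(s')\|_2+C\kappa(1+s')^j\big]ds' .$$
Thus $\partial_sh\le C\kappa(1+s)^j$, and integration gives the second bound in Eq. (15). ∎

The matrix $R$ satisfies Eq. (17) with $b=1$ and no other drift. By Eq. (13), the drift of $Q=P-p$ is
$$-(1+p)Q+R^\dagger\Phi(Q)R .\tag{18}$$
Hence $R$ and $Q$ are negligible of order 1.

### C. Diffuson and Cooperon

Let $Z=\operatorname{diag}(e^{imq})$, and let $\tilde R$ be one of the two matrices
$$\tilde R=Z^\dagger RZ\quad\text{(diffuson)},\qquad \tilde R=Z^\dagger R^TZ\quad\text{(Cooperon)}.$$
Each solves Eq. (3) with the same $\beta$ and with a matrix $\tilde B$ built from $\tilde u_d=u_de^{-idq}$ or $\tilde u_d=u_{-d}e^{-idq}$, respectively. Thus $\tilde R$ and $\tilde Q=\tilde P-p$ are also negligible of order 1, where $\tilde P=1-\tilde R^\dagger\tilde R$.

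The overlap $\mu=\sum_du_d\tilde u_d^*$ equals $\hat\sigma(q)$ for the diffuson and $c(q)$ for the Cooperon. Put $\lambda=|\mu|$. The mixed Itô products define two averaging maps,
$$d\tilde B\,X\,dB^\dagger=\Psi(X)\,ds,\qquad d\tilde B^\dagger X\,dB=\Xi(X)\,ds,\qquad \Psi(1)=\mu^*,\quad\Xi(1)=\mu .$$

Direct differentiation shows that the functions in Eq. (5) vanish at $s=0$ and satisfy
$$\partial_s\alpha=1-2\alpha+\lambda^2\alpha^2,\qquad \partial_sK=-2K+2\lambda^2\alpha(1+K).\tag{19}$$
Consequently $\Pi=p^2(1+K)$ satisfies
$$\partial_s\Pi=2p^2-2(1+p-\lambda^2\alpha)\Pi .$$
Both $\alpha$ and $\Pi$ lie in $[0,1]$.

**Proposition.** Uniformly in $q$, the matrices
$$X_1=\tilde R^\dagger R-\mu\alpha,\qquad X_2=\tilde RR^\dagger-\mu^*\alpha$$
are negligible of order 1, and
$$X_3=\tilde PP-\Pi,\qquad X_4=\tilde RP$$
are negligible of order 2.

*Proof.* All four vanish at $s=0$, have norm at most 2, and have martingale parts of the form required by the Lemma.

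The drift of $\tilde R^\dagger R$ is $-2\tilde R^\dagger R+\mu+\tilde R^\dagger\Psi(\tilde R^\dagger R)R$. That of $\tilde RR^\dagger$ is $-2\tilde RR^\dagger+\mu^*+\tilde R\,\Xi(\tilde RR^\dagger)R^\dagger$. Subtracting Eq. (19), we find that $X_1$ and $X_2$ have drifts
$$-(2-\lambda^2\alpha)X_1+\tilde R^\dagger\Psi(X_1)R,\qquad -(2-\lambda^2\alpha)X_2+\tilde R\,\Xi(X_2)R^\dagger .$$
The Lemma applies to both.

The drift of $P$ is $p-(1+p)P+R^\dagger\Phi(Q)R$, and similarly for $\tilde P$. The Itô cross terms are
$$d\tilde P\,dP=\big[\tilde P\,\Xi(\tilde RR^\dagger)P+\tilde R^\dagger\Psi(\tilde PP)R\big]ds,$$
$$d\tilde R\,dP=\big[-\Psi(P)R+\tilde R\,\Xi(\tilde RR^\dagger)P\big]ds .$$
Hence $X_3$ and $X_4$ have drifts
$$-(2+2p-\lambda^2\alpha)X_3+\tilde R^\dagger\Psi(X_3)R+p(Q+\tilde Q)+\mu^*\Pi X_1+Y_3,$$
$$-(2+p-\lambda^2\alpha)X_4+p\tilde R-\mu^*pR+Y_4 .$$
The remainders $Y_3$ and $Y_4$ are sums of averaging maps applied to $Q$, $\tilde Q$ or $X_2$, multiplied by contractions. By Eq. (16), their norms $\|\cdot\|_2$ are at most $C\kappa(1+s)$. Both source terms are therefore negligible of order 1, and the Lemma applies again. ∎

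## IV. Result

We repeatedly use Parseval's identity. It shows that $\int_q|\hat\sigma|^2$, $\int_q|\hat f|^2$ and $\int_qc^2$ are at most $\nu$. We also use $\sigma_0\le\sqrt\nu$, $\kappa^2\le\epsilon$ and $\sqrt\kappa\,\nu\le\epsilon$.

### A. Analysis of the average

By Eq. (14), $\langle G\rangle=p+\tau(Q)$. Let $\check Q=1-p-RR^\dagger$. For the Cooperon, $\tilde Q=Z^\dagger\check Q^TZ$, so $\check Q$ is negligible of order 1. Taking $\tau$ of Eq. (18), and using $\tau(\Phi(Q))=\tau(Q)$, we obtain the exact equation
$$\partial_s\tau(Q)=-2p\,\tau(Q)-\tau\big(\Phi(Q)\check Q\big).\tag{20}$$
By Eq. (12),
$$\tau\big(\Phi(Q)\check Q\big)=\sum_k\sigma_{-k}\langle Q_{kk}\check Q_{00}\rangle+\sum_{d\ne0}u_du^*_{-d}\langle Q_{0d}\check Q_{0d}\rangle .\tag{21}$$

In the first sum, decompose both matrices as in Eq. (15). Covariance lets us place the average over $\sigma$ on either factor, and we place it on a factor of type $\mathcal N$ whenever there is one. That factor then has root-mean-square size at most $C\sqrt{\kappa\nu}$. By Cauchy–Schwarz, the sum is bounded by
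$$C\Big[\sqrt{\kappa\nu}\,\big(\sqrt\kappa+\kappa(1+s)\big)+\kappa^2(1+s)^2\Big]\le C(1+s)^2\epsilon .$$

For the Cooperon, $\tau(\tilde QQ)=\sum_de^{-idq}\langle Q_{0d}\check Q_{0d}\rangle$. The second sum in Eq. (21) is therefore
$$\int_qc\,\tau(\tilde QQ)-\sigma_0\langle Q_{00}\check Q_{00}\rangle .$$
The last term is $O((1+s)^2\epsilon)$. The Proposition and Eq. (16) give
$$\tau(\tilde QQ)=p^2K(|c|,s)+O\big(\kappa(1+s)^2\big).$$
Since $\int_q|c|\le\sqrt\nu$, Eq. (20) becomes
$$\partial_s\tau(Q)=-2p\,\tau(Q)-p^2\int_qc\,K(|c|,s)+O\big((1+s)^2\epsilon\big).$$
Integration with the factor $p^{-2}$ proves Theorem 1(a).

As a check, suppose that $c$ equals 1 at one of $N$ values of $q$ and vanishes at the others, as in an isotropic static wire. Since $I(1,s)=s^3/[3(1+s)]$, the correction term in Eq. (6) is then $-s^3/[3N(1+s)^3]$. This is the known DMPK expression [16].

### B. Fluctuations and the Gaussian shape

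Put $\psi=R\phi$, $\xi=P\phi$ and $\omega(s')=\exp[-\int_{s'}^s(1+p)]$. Equations (13) and (18) give
$$G-p=\int_0^s\omega\,dm+r,\qquad dm=-2\operatorname{Re}(\psi^\dagger dB\,\xi),\tag{22}$$
where $r=\int_0^s\omega\,\phi^\dagger R^\dagger\Phi(Q)R\phi\,ds'$. By Eqs. (14) and (16), $\langle r^2\rangle\le C\kappa^2(1+s)^2$.

We show next that the quadratic variation $dm^2=\Gamma\,ds$ is almost deterministic. The Itô rules give
$$\frac\Gamma2=\sum_{m,n}\sigma_{m-n}|\psi_m|^2|\xi_n|^2+\sum_{m\ne n}u_{m-n}u^*_{n-m}(\psi_m\xi_m)^*\psi_n\xi_n .$$
In Fourier form,
$$\frac\Gamma2=\int_q\hat\sigma\,(\psi^\dagger Z\psi)^*(\xi^\dagger Z\xi)+\int_q(c-\sigma_0)\,|\psi^TZ\xi|^2 .$$
Using the diffuson in the first two factors and the Cooperon in the third, we have
$$\psi^\dagger Z\psi=\hat\sigma\alpha\hat f+\phi^\dagger ZX_1\phi,\qquad \xi^\dagger Z\xi=\Pi\hat f+\phi^\dagger ZX_3\phi,\qquad \psi^TZ\xi=\phi^TZX_4\phi .$$
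By Eq. (16), each term containing an $X_i$ has root-mean-square size at most $C\sqrt\kappa\,(1+s)^2$. Define the deterministic function
$$\Gamma_0=2\int_q|\hat f|^2\lambda^2\alpha\Pi,\qquad \lambda=|\hat\sigma| .$$
It satisfies $0\le\Gamma_0\le2\nu$, and
$$\langle|\Gamma-\Gamma_0|\rangle\le C(1+s)^4\Big[\sqrt\kappa\int_q|\hat\sigma\hat f|+\kappa\int_q\big(|\hat\sigma|+|c|+\sigma_0\big)\Big]\le C(1+s)^4\epsilon .\tag{23}$$

By Eq. (19), $D=p^2K$ obeys $\partial_sD=-2(1+p)D+2\lambda^2\alpha\Pi$ with $D(0)=0$. Therefore
$$\int_0^s\omega^2\Gamma_0\,ds'=\mathcal V\le\nu .$$

On an extended probability space we can write $dm=\sqrt\Gamma\,dw$, with $w$ a real Brownian motion. The variable
$$G_*=p+\int_0^s\omega\sqrt{\Gamma_0}\,dw$$
is Gaussian with mean $p$ and variance $\mathcal V$. Since $(\sqrt\Gamma-\sqrt{\Gamma_0})^2\le|\Gamma-\Gamma_0|$, Eqs. (22) and (23) prove Eq. (9).

Equation (23) also shows that the stochastic integral in Eq. (22) has variance $\mathcal V+O((1+s)^4\epsilon)$. Including $r$ changes the variance by at most
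$$C\kappa(1+s)\big[\sqrt\nu+(1+s)^2\sqrt\epsilon\,\big]+C\kappa^2(1+s)^2\le C(1+s)^4\epsilon .$$
This proves Theorem 2(a).

The Appendix evaluates the $q$ integrals at large $z$ and gives Eqs. (7), (8) and (10). It also shows that the right side of Eq. (9) is $O(p^2z^{-1-\delta})$. The function $V$ is continuous, positive for $s>0$, and tends to infinity by Theorem 3. It is thus bounded below for $s\ge s_0$, and the central limit theorem follows.

### C. Control of time-reversal symmetry by the waveform

It remains to prove the inequalities in Theorem 1(b). Write Eq. (19) in integral form, with kernel $e^{-2(s-s')}$, and iterate from zero. The iterates are polynomials in $\lambda^2$ with nonnegative coefficients, and they increase to the solution. Hence
$$I(\lambda,s)=\sum_{j\ge1}I_j(s)\lambda^{2j}\quad(0\le\lambda\le1),\qquad I_j\ge0,\quad I_1>0\ \text{ for }s>0 .$$

The function $\chi_\eta$ is real, because $\vartheta_0'$ and $\vartheta_1$ are odd. It is the Fourier transform of
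$$n_\eta(x)=\frac1{2\pi}\sum_{\zeta:\ \vartheta_0'(\zeta)=x}\frac{e^{2i\eta\vartheta_1(\zeta)}}{|\vartheta_0''(\zeta)|}.$$
This density has only inverse square-root singularities, so it lies in $L^{3/2}$ and its threefold convolution is continuous. Fourier inversion gives
$$\Lambda_\eta(s)=\sum_{j\ge1}I_j(s)\,n_\eta^{*(2j+1)}(0),$$
where the superscript denotes a convolution power. Now $|n_\eta|\le n_0$, and $n_0$ is nonnegative everywhere and positive near the origin. Thus $|\Lambda_\eta|\le\Lambda_0$ and $\Lambda_0>0$.

As an example, take a field proportional to $\cos\zeta+b\cos(2\zeta+\varphi)$, with $0<b<1/2$, which ensures simple zeros. For fixed $\varphi\ne0,\pi$ there is no correction of order $1/z$. Near $\varphi=0$ the crossover is given by Eq. (8) with
$$\eta=z\varphi,\qquad \vartheta_0=-\cos\zeta-\tfrac b4\cos2\zeta,\qquad \vartheta_1=\tfrac b4\sin2\zeta .$$
The average is therefore sensitive to the relative phase on the scale $\varphi\sim1/z$. The discussion in Ref. [5] reports both signs for the effect of breaking the symmetry. In the present regime, breaking it never lowers the average at order $1/z$.

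### D. Long wires

Equation (19) implies
$$0\le K\le\lambda^2\min(2s,\gamma^{-2}),\qquad 0\le I\le\lambda^2\min(s^2,s\gamma^{-2}).\tag{24}$$
We apply these bounds with $\lambda=|\chi(y)|$, and fix a small $y_0>0$.

The range $|y|\le1/s$ contributes $O(1)$ to $V$ and $O(s)$ to $\Lambda_0$. So does the range $|y|\ge y_0$, because there $|\chi|$ is bounded away from 1 and decays as $|y|^{-1/2}$.

In the remaining range, $\chi=1+O(y^2)$ and $\gamma=\varsigma|y|\,[1+O(y^2)]$. Equation (5) gives
$$K=\frac1\gamma+O\big(1+se^{-\gamma s}\big),\qquad I=\frac s\gamma+O\big(s+\gamma^{-2}+s^2e^{-\gamma s}\big).$$
The errors integrate to $O(1)$ and $O(s)$. The leading terms give
$$\int_{1/s<|y|<y_0}\frac{dy}{2\pi\varsigma|y|}=\frac{\ln s}{\pi\varsigma}+O(1),$$
which proves Theorem 3.

The logarithm has a simple interpretation. An electron needs about $s^2$ collisions to cross the wire, and in that time it diffuses over about $N_Fs$ channels. The region it explores is as wide as it is long, when width is measured in units of $N_F$ channels and length in units of $\ell$.

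## V. Conclusion

We have derived a scaling equation for a weakly disordered wire under low-frequency light and determined its conductance statistics at large amplitude. The distribution is Gaussian about the Ohmic value. Its variance is inversely proportional to the amplitude, and so is the correction that distinguishes symmetric from asymmetric waveforms. The dimensional increase proposed in Ref. [5] takes the quantitative form of Eq. (11).

The theory has definite limits:

- It assumes that $\ell$ exceeds the beat lengths between channels. The simulations of Ref. [5] have $\ell\sim v/\Omega$, and we do not claim quantitative agreement with them.
- It assumes $|A|\ll1$, so it does not describe the narrowing of the band by dynamic localization.
- The large-amplitude formulas exclude fields with multiple zeros, such as the two-colour drive with $b=1$ and $\varphi=0$. Part (a) of Theorems 1 and 2 still applies to them.
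- The bounds reach lengths $\ell z^\delta$. Describing the return to localization in much longer wires requires other methods.

## Appendix: Large-amplitude estimates

We use van der Corput's lemma [18]. If $|h^{(k)}|\ge a$ on an interval, then $|\int e^{ih}d\zeta|\le C_ka^{-1/k}$ on that interval. For $k=1$ one also requires $h'$ to be monotone. Our phases are linear functions plus trigonometric polynomials of bounded degree, so they have boundedly many intervals of monotonicity. Constants here depend on the waveform. At fixed $z$, the discrete averages converge to integrals as $M\to\infty$.

**The small parameters.** The phase of $u_d$ is $z\vartheta+d\zeta$. Since $\vartheta''$ and $\vartheta'''$ have no common zero, the cases $k=2,3$ give $|u_d|\le Cz^{-1/3}$.

Let $\Delta_d$ be the distance from $-d/z$ to the extremal values of $\vartheta'$. Suppose that $\Delta_d\ge z^{-2/3}$ and $|d|\le C_0z$, where $C_0=2\max|\vartheta'|$. Within a small multiple of $\sqrt{\Delta_d}$ of the zeros of $\vartheta''$, the first derivative of the phase has modulus at least $z\Delta_d/2$. Elsewhere the second derivative has modulus at least a constant times $z\sqrt{\Delta_d}$. Hence, for all $|d|\le C_0z$,
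$$\sigma_d\le Cz^{-1}\max(\Delta_d,z^{-2/3})^{-1/2}.$$
For $|d|>C_0z$, the case $k=1$ gives $|u_d|\le C/|d|$. The same estimates hold for $\phi_d$. Summing over $d$, we obtain
$$\kappa\le Cz^{-2/3},\qquad \nu\le Cz^{-1}\ln z,\qquad \epsilon\le Cz^{-7/6}\sqrt{\ln z}.$$

**Large $q$.** Parseval's identity gives
$$\hat\sigma(q)=\overline{e^{iz[\vartheta(\zeta)-\vartheta(\zeta+q)]}},\qquad c(q)=\overline{e^{iz[\vartheta(\zeta)-\vartheta(-\zeta-q)]}},$$
and $\hat f$ is $\hat\sigma$ with $z$ replaced by $-z/2$.

Let $h$ be a nonzero real trigonometric polynomial of degree at most $n$ and zero mean. Its first $2n$ derivatives have no common zero, because a Vandermonde determinant does not vanish. Van der Corput's lemma and compactness then give $|\overline{e^{ih}}|\le C\|h\|^{-1/(2n)}$.

Since $2\pi$ is the minimal period, the phase in $\hat\sigma$ has norm at least a constant times $z|q|$ for $|q|\le\pi$. Thus $|\hat\sigma|\le Cz^{-1/(8n)}$ for $z^{-3/4}\le|q|\le\pi$. The same bound holds for $c$ on this range when $\vartheta=\vartheta_0+O(1/z)$ with $\vartheta_0$ even. If $\vartheta$ has no symmetry point, it holds for $c$ at every $q$.

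By Eq. (24), these ranges contribute at most $C(1+s)^2z^{-1/(8n)}\nu$ to the $q$ integrals in Theorems 1 and 2. In particular, $\Lambda=0$ for an asymmetric waveform.

**Small $q$.** For $|q|\le z^{-3/4}$ put $y=-zq$. Taylor expansion gives, with errors $O(z^{-1/2})$,
$$\hat\sigma=\chi(y),\qquad |\hat f|=|\chi(y/2)|,\qquad c=\chi_\eta(y).$$
When $\vartheta=\vartheta_0+O(1/z)$, we may compute $\chi$ from $\vartheta_0$ to the same accuracy.

Differentiating Eq. (19) with respect to $\lambda^2$ gives
$$0\le\frac{\partial\alpha}{\partial\lambda^2}\le s,\qquad 0\le\frac{\partial K}{\partial\lambda^2}\le C(1+s)^3 .$$
The replacements above therefore change the $q$ integrals by $O((1+s)^4z^{-5/4})$.

Finally, stationary phase gives $|\chi(y)|,|\chi_\eta(y)|\le C|y|^{-1/2}$. Extending the $y$ integrals from $|y|\le z^{1/4}$ to the whole line thus costs $O((1+s)^2z^{-9/8})$.

All errors, including those in part (a) of the theorems, are $O((1+s)^4z^{-1-\delta_1})$ for some $\delta_1>0$. With $\delta=\delta_1/7$ and $s\le z^\delta$, they are $O(p^2z^{-1-\delta})$. This proves Eqs. (7), (8) and (10).
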